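\documentclass[11pt,a4paper]{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,enumitem,fullpage}
\usepackage[colorlinks=true]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem*{mainagain}{Theorem~\ref{thm:main}}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\bits}{\{0,1\}}
\newcommand{\eps}{\varepsilon}
\newcommand{\pE}{\widetilde{\mathbb{E}}}
\newcommand{\circuit}{\operatorname{Circuit}}
\newcommand{\In}{\mathsf{In}}
\newcommand{\Out}{\mathsf{Out}}
\newcommand{\var}[1]{\mathsf{#1}}

\title{A Short Proof of the Sum-of-Squares Degree Lower Bound\\
  for the Minimum Circuit Size Problem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
  Austrin and Risse showed that Sum-of-Squares (SoS) needs degree
  $\Omega_\eps(s^{1-\eps})$ to certify, for any
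  $f:\bits^n\to\bits$, that $f$ has no circuit with $s$ gates, once $s$
  exceeds a suitable polynomial in $n$. We give a short, self-contained
  proof of the stronger bound $\Omega(s/n)$, valid for all $n$ and $s$.

  The original proof builds an explicit, highly unbalanced expander into
  the circuit. We need no explicit construction. Our circuit applies one
  random sparse linear map $n$ times in a row, and the equations
  describing its computations expand by a two-line count.
\end{abstract}

\section{Introduction}

An instance of the minimum circuit size problem (MCSP) consists of a number
$s$ and all $2^n$ values of a function $f:\bits^n\to\bits$, and the task is
to decide if $s$ gates suffice to compute $f$. The problem lies in
$\mathbf{NP}$, and Kabanets and Cai \cite{KC00} showed that a fast algorithm
and a natural $\mathbf{NP}$-hardness proof would each have far-reaching
consequences.

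Proof complexity allows unconditional statements about restricted families
of algorithms for this problem. Following Razborov \cite{Razborov98}, one
writes the claim that $f$ has a circuit of size $s$ as a formula
$\circuit_s(f)$. To refute this formula is to prove a circuit lower bound
for $f$. Hence a proof system for which the formula is always hard cannot
efficiently prove statements such as
$\mathbf{NP}\not\subseteq\mathbf{P}/\mathrm{poly}$.

There are two classical ways to show such hardness. The first is a reduction
from the weak pigeonhole principle, and gives lower bounds on Polynomial
Calculus degree \cite{Razborov98} and Resolution size
\cite{Raz04,Razborov04}. The second takes a pseudorandom generator that is
hard for the proof system \cite{ABRW04,Kra01} and iterates it along the
binary tree of Goldreich, Goldwasser and Micali \cite{GGM86}. This method is
due to Kraj\'{\i}\v{c}ek \cite{Kra01,Kra04}. Razborov \cite{Razborov15}
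carried it out, with linear maps defined by expanders, for small width
DNF-Resolution and for Polynomial Calculus Resolution in characteristic
other than $2$. Garl\'{\i}k, Gryaznov, Ren and Tzameret \cite{GGRT26}
recently handled the latter system over $\mathbb{F}_2$ with a generator
based on matrix rank.

Our subject is Sum-of-Squares (SoS), the proof system behind many algorithms
that use semidefinite programming. Here the pigeonhole principle is easy
\cite{GHP02}, which rules out the first method. Austrin and Risse
\cite{AR23} also set the second one aside, for lack of suitable generator
lower bounds. By a direct reduction from an \emph{xor} constraint
satisfaction problem they answered a question of Razborov as follows.

\begin{theorem}[\cite{AR23}]\label{thm:ar}
  Every $\eps>0$ has an exponent $d(\eps)$ such that, whenever
  $s\ge n^{d(\eps)}$ and $f:\bits^n\to\bits$, all SoS refutations of
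  $\circuit_s(f)$ have degree $\Omega_\eps(s^{1-\eps})$.
\end{theorem}

We are not aware of any other proof of this theorem. Kunisky and Yu
\cite{KY26} have SoS degree lower bounds of a similar flavor, but for
non-commutative algebraic branching programs, encoded with real variables.

\subsection{Our Results}

We show that the iteration method does apply to SoS degree, and that it
gives both a simpler proof and a better bound.

\begin{theorem}\label{thm:main}
  For all $n,s\ge 1$ and every $f:\bits^n\to\bits$, every SoS refutation of
  $\circuit_s(f)$ has degree at least $s/(2\cdot 10^7\,n)$.
\end{theorem}

If $s\ge n^{1/\eps}$, then $s/n\ge s^{1-\eps}$. So Theorem~\ref{thm:ar}
follows, with $d(\eps)=\lceil 1/\eps\rceil$ and a hidden constant that does
not depend on $\eps$. Degree $O(s)$ suffices whenever the formula is
unsatisfiable \cite{AR23}, and thus Theorem~\ref{thm:main} is tight up to a
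factor $O(n)$. We have not tried to optimize the constant. Every lemma that
we use is proved below.

\subsection{Overview of Proof Techniques}

\paragraph{The Original Proof:}
Austrin and Risse fix a circuit, up to $m$ undetermined constants, which on
each input outputs the parity of a few of these constants. This gives $2^n$
parity constraints on $m$ variables, and by a theorem of Grigoriev
\cite{Gri01} these are hard for SoS if they expand well. The difficulty is
that a circuit of size $s$ has to compute the neighborhoods of an expander
with $2^n$ vertices. For this they use the explicit expanders that
Guruswami, Umans and Vadhan \cite{GUV09} obtain from Parvaresh--Vardy codes,
which is also where the loss of $s^\eps$ arises.

\paragraph{The Present Proof:}
We take an expanding linear map from $m$ bits to only $2m$ bits. A random
sparse map will do, and it is small enough to be wired into the circuit. The
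circuit keeps a state of $m$ bits. In step $i$ it applies the map and keeps
the half selected by the input bit $x_i$, for a total of $O(mn)$ gates.

The output may depend on all of the initial state, so we do not express it
in terms of that state. Instead we give the state reached after each prefix
of the input its own variables. Every gate is then a function of a constant
number of variables, and the computations are described by a tree of sparse
linear equations. In a sum of $t$ of them, for $t$ up to a small multiple of
$m$, the old states contribute at least $2t$ variables and the new states
cancel at most $t$. So the whole tree expands, and Grigoriev's argument
gives degree $\Omega(m)=\Omega(s/n)$.

\paragraph{Origin of the Ideas:}
The circuit is that of \cite{GGM86,Kra04}. Iterating an expanding linear
map, and using that expansion survives the iteration, goes back to Razborov
\cite{Razborov15}, whose argument is the closest to ours. Leaving constants
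of the circuit undetermined and replacing gates by local functions, in order
to reach Grigoriev's bound, is the plan of \cite{AR23}.
Lemmas~\ref{lem:random} and~\ref{lem:xor} are known. Our contribution is to
observe that these pieces fit together directly, with no need for an
explicit expander or for a starting generator of large stretch.

\subsection{Organization}

Section~\ref{sec:prelim} contains the definitions and the two known lemmas.
Section~\ref{sec:circuits} relates $\circuit_s(f)$ to the tree of linear
equations, and Section~\ref{sec:lb} shows that the tree expands and deduces
Theorem~\ref{thm:main}. We end with some questions in
Section~\ref{sec:conclusion}.

\section{Preliminaries}\label{sec:prelim}

Let $[m]=\{1,\dots,m\}$. The symbol $\oplus$ is addition modulo $2$, and all
other arithmetic is over the reals. An \emph{affine form} $\ell$ over a set
$Y$ of Boolean variables is the $\oplus$-sum of a constant bit and some
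variables. It is \emph{linear} if the constant is $0$. We view $\ell$ as a
function $\bits^Y\to\bits$, write $|\ell|$ for the number of variables it
depends on, and put $\chi_\ell=(-1)^\ell$. Note that
$\chi_\ell\chi_{\ell'}=\chi_{\ell\oplus\ell'}$ and
$\chi_{\ell\oplus1}=-\chi_\ell$.

The $\chi_\ell$ with $\ell$ linear form the Fourier basis of the real
functions on $\bits^Y$, and the \emph{degree} of such a function is the
largest $|\ell|$ in its expansion. A function of $k$ variables has degree at
most $k$, and $\deg(hh')\le\deg h+\deg h'$.

\begin{definition}
  For a family $(\phi_i)_{i\in I}$ of affine forms and $T\subseteq I$, let
  $\phi_T=\bigoplus_{i\in T}\phi_i$. The family is
  \emph{$(r,c)$-expanding} if $|\phi_T|\ge c\,|T|$ whenever $|T|\le r$.
\end{definition}

The only expanders we need come from the standard union bound.

\begin{lemma}\label{lem:random}
  For every $m\ge1$ there is an $(m/10^4,2)$-expanding family of $2m$ linear
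  forms in $m$ variables, in which each form depends on at most $6$
  variables.
\end{lemma}

\begin{proof}
  Let each form be the $\oplus$-sum of $6$ variables, all drawn uniformly and
  independently. Suppose that the sum of some $t$ forms, where
  $1\le t\le m/10^4$, depends on fewer than $2t$ variables. Then the number
  $u$ of variables that occur exactly once among their $6t$ draws is less
  than $2t$, so these draws contain at most $u+(6t-u)/2\le4t$ distinct
  variables. For a given $t$, the probability that this happens to some $t$
  forms is at most
  \[
    \binom{2m}{t}\binom{m}{4t}\Big(\frac{4t}{m}\Big)^{6t}
    \le\Big(\frac{2em}{t}\Big)^{t}\Big(\frac{em}{4t}\Big)^{4t}
       \Big(\frac{4t}{m}\Big)^{6t}
    =\Big(\frac{32e^5\,t}{m}\Big)^{t}<2^{-t},
  \]
  as $32e^5<5000$. The sum over all $t$ is less than $1$.
\end{proof}

\subsection{Sum of Squares}

We consider systems of real polynomial equations $p_i=0$, and call the $p_i$
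\emph{axioms}. Each variable $x$ comes with a twin $\bar x$, and the system
always contains the Boolean axioms $x^2-x$ and $\bar x^2-\bar x$ and the
negation axiom $1-x-\bar x$.

\begin{definition}[Sum-of-Squares]
  An \emph{SoS refutation} of the system is a polynomial identity
  \begin{equation}\label{eq:sos}
    \sum_i t_ip_i+\sum_j q_j^2=-1 .
  \end{equation}
  Its \emph{degree} is the largest of the numbers $\deg t_i+\deg p_i$ and
  $2\deg q_j$.
\end{definition}

The next lemma is Grigoriev's lower bound for parity constraints
$\phi_i=0$, which was later also found by Schoenebeck. The proof is a
version of theirs.

\begin{lemma}[\cite{Gri01,Sch08}]\label{lem:xor}
  Let $r\ge1$ and let $(\phi_i)_{i\in I}$ be a $(2r,1)$-expanding family of
  affine forms over $Y$. Then there is a linear functional $\pE$ on the real
  functions on $\bits^Y$ such that
  \begin{enumerate}[label=$(\roman*)$,itemsep=0pt]
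  \item $\pE[1]=1$,
  \item $\pE[h\phi_i]=0$ whenever $\deg h+|\phi_i|\le r$, and
  \item $\pE[q^2]\ge0$ whenever $2\deg q\le r$.
  \end{enumerate}
\end{lemma}

\begin{proof}
  Let $D=\{\phi_T:|T|\le r\}$. This set contains $0$ and every $\phi_i$, and
  by expansion it does not contain the constant $1$. Moreover,
  \begin{equation}\label{eq:closed}
    \text{if }\ell,\ell'\in D\text{ and }|\ell\oplus\ell'|\le r,
    \text{ then }\ell\oplus\ell'\in D .
  \end{equation}
  Indeed, $\ell\oplus\ell'=\phi_T$ for a set $T$ of size at most $2r$, and
  expansion gives $|T|\le|\phi_T|\le r$.

  With $\mathbf 1_D$ the indicator function of $D$, put
  \[
    \pE[\chi_\ell]=\mathbf 1_D(\ell)-\mathbf 1_D(\ell\oplus1)
  \]
  for all affine forms $\ell$. Both sides change sign when $\ell$ is
  replaced by $\ell\oplus1$, so this defines a linear functional. It
  satisfies $(i)$ as $1=\chi_0$.

  For $(ii)$ we may assume by linearity that $h=\chi_\ell$ with
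  $|\ell|+|\phi_i|\le r$, so that
  $h\phi_i=(\chi_\ell-\chi_{\ell\oplus\phi_i})/2$. By \eqref{eq:closed} we
  have $\ell\in D$ if and only if $\ell\oplus\phi_i\in D$, and likewise with
  $\ell\oplus1$ in place of $\ell$. Hence
  $\pE[\chi_\ell]=\pE[\chi_{\ell\oplus\phi_i}]$.

  For $(iii)$ consider the affine forms with $|\ell|\le r/2$, and write
  $\ell\sim\ell'$ if $\ell\oplus\ell'\in D$. By \eqref{eq:closed} this is an
  equivalence relation. Replacing each $\chi_\ell$ in the Fourier expansion
  of $q$ by $(\chi_\ell-\chi_{\ell\oplus1})/2$, we get
  $q=\sum_\ell c_\ell\chi_\ell$, summed over these forms, with
  $c_{\ell\oplus1}=-c_\ell$. Then, with $K$ ranging over the equivalence
  classes,
  \[
    \pE[q^2]
    =\sum_{\ell\sim\ell'}c_\ell c_{\ell'}
      -\sum_{\ell\sim\ell'\oplus1}c_\ell c_{\ell'}
    =2\sum_{\ell\sim\ell'}c_\ell c_{\ell'}
    =2\sum_K\Big(\sum_{\ell\in K}c_\ell\Big)^2\ge0 .\qedhere
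  \]
\end{proof}

\subsection{The Circuit Size Formula}

We use exactly the formula $\circuit_s(f)$ of \cite{AR23}. It speaks of a
circuit with inputs $x_1,\dots,x_n$ and gates $1,\dots,s$ in topological
order, the last of which is the output. Each gate $v$ has two incoming wires
$(v,1)$ and $(v,2)$. Below, $v\in[s]$, $a\in\{1,2\}$, $i\in[n]$,
$u\in[v-1]$ and $\alpha\in\bits^n$.

The \emph{structure variables} specify the circuit. They consist of
$\var{ConstantValue}(v,a)$, the bit on the wire $(v,a)$ in case its source
is a constant, and four groups of indicators:
\begin{enumerate}[itemsep=0pt]
\item $\var{IsNeg}(v)$, $\var{IsOr}(v)$, $\var{IsAnd}(v)$ select the
  operation of $v$,
\item $\var{IsFromConst}(v,a)$, $\var{IsFromInput}(v,a)$,
  $\var{IsFromGate}(v,a)$ select the type of the source of $(v,a)$,
\item $\var{IsInput}(v,a,i)$, for $i\in[n]$, select the source in case it is
  an input, and
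\item $\var{IsGate}(v,a,u)$, for $u<v$, select the source in case it is a
  gate (this group is absent for $v=1$).
\end{enumerate}
The \emph{structure axioms} say that each group sums to $1$ and that, within
a group of the last two kinds, any two distinct variables have product $0$.
They do not mention $\var{ConstantValue}$.

The \emph{evaluation variables} $\In_\alpha(v,a)$ and $\Out_\alpha(v)$ stand
for the bits on the wire $(v,a)$ and at the gate $v$ when the input is
$\alpha$. They are subject to the \emph{wire axioms}
\begin{align*}
  \var{IsFromConst}(v,a)\cdot
    \big(\In_\alpha(v,a)-\var{ConstantValue}(v,a)\big)&=0,\\
  \var{IsFromInput}(v,a)\cdot\var{IsInput}(v,a,i)\cdot
    \big(\In_\alpha(v,a)-\alpha_i\big)&=0,\\
  \var{IsFromGate}(v,a)\cdot\var{IsGate}(v,a,u)\cdot
    \big(\In_\alpha(v,a)-\Out_\alpha(u)\big)&=0,
\intertext{the \emph{gate axioms}}
  \var{IsNeg}(v)\cdot
    \big(\Out_\alpha(v)-\overline{\In_\alpha(v,1)}\big)&=0,\\
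  \var{IsOr}(v)\cdot\big(\Out_\alpha(v)-1+
    \overline{\In_\alpha(v,1)}\cdot\overline{\In_\alpha(v,2)}\big)&=0,\\
  \var{IsAnd}(v)\cdot
    \big(\Out_\alpha(v)-\In_\alpha(v,1)\cdot\In_\alpha(v,2)\big)&=0,
\end{align*}
and the \emph{output axioms} $\Out_\alpha(s)-f(\alpha)=0$.

\section{On Circuits and Substitutions}\label{sec:circuits}

Fix $f:\bits^n\to\bits$ and a family $g=(g_{b,j})_{b\in\bits,\,j\in[m]}$ of
$2m$ linear forms in $m$ variables, each depending on at most $6$ variables.
We think of $g_{b,j}$ as computing bit $j$ of the next state when the input
bit $b$ is read.

\begin{definition}[tree system]
  For every binary string $w$ of length less than $n$, including the empty
  string $\lambda$, let $y_w=(y_{w,1},\dots,y_{w,m})$ be a block of new
  variables, and let $Y$ be the set of all these variables. For
  $\alpha\in\bits^n$ and $j\in[m]$, let $y_{\alpha,j}$ denote the
  \emph{constant} $f(\alpha)$. The \emph{tree system} $\Phi(g,f)$ is the
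  family of affine forms
  \[
    \phi_{w,b,j}=g_{b,j}(y_w)\oplus y_{wb,j}
    \qquad\text{for }w\in\bits^{<n},\ b\in\bits,\ j\in[m].
  \]
\end{definition}

Each of these forms depends on at most $7$ variables. We now substitute
local functions of $Y$ for the variables of $\circuit_s(f)$ so that every
axiom follows from a single equation $\phi_{w,b,j}=0$. We write $p|_\rho$
for the function obtained from a polynomial $p$ by a substitution $\rho$.

\begin{lemma}\label{lem:subst}
  Let $s\ge44mn$. There is a substitution $\rho$, replacing each variable of
  $\circuit_s(f)$ by a Boolean function of at most $12$ variables of $Y$,
  with the following property. For every axiom $p$ there is a form $\phi$ in
  $\Phi(g,f)$ such that $p|_\rho$ vanishes at all points of $\bits^Y$ where
  $\phi$ does.
\end{lemma}

\begin{proof}
  \emph{The circuit.} There are $n$ layers. Layer $i$ reads $x_i$ and a
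  state $z\in\bits^m$, and computes
  \[
    z'_j=\big(\lnot x_i\land g_{0,j}(z)\big)\lor
         \big(x_i\land g_{1,j}(z)\big)
    \qquad\text{for }j\in[m].
  \]
  Each $z'_j$ gets its own subcircuit, which reads at most $12$ bits of $z$
  and has at most $44$ gates: the four displayed, and four for each of at
  most ten \emph{xor}s, as $A\oplus B=(A\lor B)\land\lnot(A\land B)$. The
  source of a wire that reads $z_j$ is the gate $z'_j$ of the previous
  layer. In the first layer it is instead an undetermined constant. The
  unused second wire of a negation gate is attached to the constant $0$. We
  pad the circuit at the beginning with dummy gates $0\lor0$ so that gate
  $s$ is the gate $z'_m$ of layer $n$.

  \emph{The substitution.} Set the indicators to the bits that describe this
  circuit, letting each irrelevant group select an arbitrary one of its
  options. Replace $\var{ConstantValue}(v,a)$ by $y_{\lambda,j}$ if $(v,a)$
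  reads $z_j$ in the first layer, and by $0$ otherwise. For each
  $\alpha\in\bits^n$ and $i\in[n]$, evaluate layer $i$ \emph{on its own},
  with
  \[
    x_i=\alpha_i\qquad\text{and}\qquad z=y_{\alpha_1\dots\alpha_{i-1}},
  \]
  and replace the variables $\In_\alpha(v,a)$ and $\Out_\alpha(v)$ of this
  layer by the values obtained. Each of these depends on at most $12$
  variables of $Y$. The evaluation variables of the dummy gates are set to
  $0$, and $\rho(\bar x)=1-\rho(x)$ for every variable $x$.

  \emph{The axioms.} The Boolean, negation, structure and gate axioms become
  identically zero, and so any $\phi$ will do for them. A wire axiom also
  becomes identically zero if its indicators do not select the actual source
  of the wire, or if the wire and its source are replaced by the same
  function. The latter holds for all wires except those that pass from one
  layer to the next.

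  So consider a wire from the gate $z'_j$ of layer $i$ to layer $i+1$, and
  an input $\alpha$. With $w=\alpha_1\dots\alpha_{i-1}$ and $b=\alpha_i$,
  the one remaining axiom of this wire becomes $y_{wb,j}-g_{b,j}(y_w)$,
  which vanishes where $\phi_{w,b,j}$ does. Similarly, the output axiom for
  $\alpha=wb$ becomes $g_{b,m}(y_w)-f(\alpha)=g_{b,m}(y_w)-y_{wb,m}$, which
  vanishes where $\phi_{w,b,m}$ does.
\end{proof}

\section{Lower Bound for General Circuits}\label{sec:lb}

It remains to see that the tree system inherits expansion from $g$, with a
loss that does not depend on the depth $n$.

\begin{lemma}\label{lem:tree}
  If $g$ is $(r,2)$-expanding, then $\Phi(g,f)$ is $(r,1)$-expanding.
\end{lemma}

\begin{proof}
  Let $T$ be a set of at most $r$ triples $(w,b,j)$, and put
  $T_w=\{(b,j):(w,b,j)\in T\}$. Then
  \[
    \phi_T=\Big(\bigoplus_w g_{T_w}(y_w)\Big)\oplus
           \Big(\bigoplus_{(w,b,j)\in T}y_{wb,j}\Big).
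  \]
  The blocks $y_w$ are disjoint, so the first sum depends on
  $\sum_w|g_{T_w}|\ge\sum_w2|T_w|=2|T|$ variables. The second sum cancels at
  most $|T|$ of them.
\end{proof}

The main theorem now follows by applying $\pE$ to a substituted refutation.

\begin{mainagain}
  For all $n,s\ge 1$ and every $f:\bits^n\to\bits$, every SoS refutation of
  $\circuit_s(f)$ has degree at least $s/(2\cdot 10^7\,n)$.
\end{mainagain}

\begin{proof}
  Let \eqref{eq:sos} be a refutation of degree $d$. We have $d\ge1$, since
  $-1$ is not a sum of squares and no axiom is constant. Put $r=20d$ and
  $m=2\cdot10^4\,r$. As $44m\le2\cdot10^7\,d$, it suffices to show that
  $s<44mn$. Suppose instead that $s\ge44mn$.

  Lemma~\ref{lem:random} provides a $(2r,2)$-expanding family $g$. By
  Lemma~\ref{lem:tree} the system $\Phi(g,f)$ is $(2r,1)$-expanding, so it
  has a functional $\pE$ as in Lemma~\ref{lem:xor}. Apply to \eqref{eq:sos}
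  first the substitution $\rho$ of Lemma~\ref{lem:subst}, which increases
  degrees by a factor of at most $12$, and then $\pE$. By $(i)$ this gives
  \[
    \sum_i\pE\big[(t_ip_i)|_\rho\big]+\sum_j\pE\big[(q_j|_\rho)^2\big]=-1 .
  \]
  Each function $h=(t_ip_i)|_\rho$ vanishes wherever a certain form $\phi$
  of $\Phi(g,f)$ does, which means that $h=h\phi$. As
  $\deg h+|\phi|\le12d+7\le r$, property $(ii)$ gives $\pE[h]=0$. As
  $2\deg(q_j|_\rho)\le12d\le r$, property $(iii)$ shows that the second sum
  is non-negative. Hence $-1\ge0$, a contradiction.
\end{proof}

\section{Concluding Remarks}\label{sec:conclusion}

We have derived the SoS degree lower bound for MCSP from Grigoriev's
argument and a single random sparse map. We close with two questions.

\paragraph{The Exact Degree}
For functions without circuits of size $s$, the degree needed to refute
$\circuit_s(f)$ lies between $\Omega(s/n)$ and $O(s)$. We lose the factor
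$n$ because the whole state is recomputed for every input bit. Is the true
answer $\Theta(s)$ once $s$ is a large enough polynomial in $n$?

\paragraph{Size and Monotone Circuits}
Besides their main theorem, Austrin and Risse \cite{AR23} prove SoS size
lower bounds for functions with good errorless heuristic circuits, and
analogous degree and size bounds for monotone circuits computing slice
functions. We have not reproved these further results. Can the tree system
be used to simplify or strengthen them as well?

\begin{thebibliography}{ABRW04}

\bibitem[ABRW04]{ABRW04}
M.~Alekhnovich, E.~Ben-Sasson, A.~A. Razborov, and A.~Wigderson.
\newblock Pseudorandom generators in propositional proof complexity.
\newblock {\em SIAM Journal on Computing}, 34(1):67--88, 2004.

\bibitem[AR23]{AR23}
P.~Austrin and K.~Risse.
\newblock Sum-of-Squares lower bounds for the minimum circuit size problem.
\newblock In {\em CCC 2023}, volume 264 of {\em LIPIcs}, pages 31:1--31:21,
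  2023. arXiv:2311.12994.

\bibitem[GGM86]{GGM86}
O.~Goldreich, S.~Goldwasser, and S.~Micali.
\newblock How to construct random functions.
\newblock {\em Journal of the ACM}, 33(4):792--807, 1986.

\bibitem[GGRT26]{GGRT26}
M.~Garl\'{\i}k, S.~Gryaznov, H.~Ren, and I.~Tzameret.
\newblock The weak rank principle: Lower bounds and applications.
\newblock In {\em STOC 2026}. arXiv:2608.08760.

\bibitem[GHP02]{GHP02}
D.~Grigoriev, E.~A. Hirsch, and D.~V. Pasechnik.
\newblock Complexity of semi-algebraic proofs.
\newblock In {\em STACS 2002}, pages 419--430, 2002.

\bibitem[Gri01]{Gri01}
D.~Grigoriev.
\newblock Linear lower bound on degrees of Positivstellensatz calculus
  proofs for the parity.
\newblock {\em Theoretical Computer Science}, 259(1):613--622, 2001.

\bibitem[GUV09]{GUV09}
V.~Guruswami, C.~Umans, and S.~Vadhan.
\newblock Unbalanced expanders and randomness extractors from
  Parvaresh--Vardy codes.
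\newblock {\em Journal of the ACM}, 56(4):20:1--20:34, 2009.

\bibitem[KC00]{KC00}
V.~Kabanets and J.-Y. Cai.
\newblock Circuit minimization problem.
\newblock In {\em STOC 2000}, pages 73--79, 2000.

\bibitem[Kra01]{Kra01}
J.~Kraj\'{\i}\v{c}ek.
\newblock On the weak pigeonhole principle.
\newblock {\em Fundamenta Mathematicae}, 170(1--2):123--140, 2001.

\bibitem[Kra04]{Kra04}
J.~Kraj\'{\i}\v{c}ek.
\newblock Dual weak pigeonhole principle, pseudo-surjective functions, and
  provability of circuit lower bounds.
\newblock {\em Journal of Symbolic Logic}, 69(1):265--286, 2004.

\bibitem[KY26]{KY26}
D.~Kunisky and X.~Yu.
\newblock The sum-of-squares complexity of linear-algebraic principles.
\newblock arXiv:2611.05250, 2026.

\bibitem[Raz98]{Razborov98}
A.~A. Razborov.
\newblock Lower bounds for the polynomial calculus.
\newblock {\em Computational Complexity}, 7(4):291--324, 1998.

\bibitem[Raz04a]{Raz04}
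R.~Raz.
\newblock Resolution lower bounds for the weak pigeonhole principle.
\newblock {\em Journal of the ACM}, 51(2):115--138, 2004.

\bibitem[Raz04b]{Razborov04}
A.~A. Razborov.
\newblock Resolution lower bounds for perfect matching principles.
\newblock {\em Journal of Computer and System Sciences}, 69(1):3--27, 2004.

\bibitem[Raz15]{Razborov15}
A.~A. Razborov.
\newblock Pseudorandom generators hard for $k$-DNF resolution and polynomial
  calculus resolution.
\newblock {\em Annals of Mathematics}, 181(2):415--472, 2015.

\bibitem[Sch08]{Sch08}
G.~Schoenebeck.
\newblock Linear level Lasserre lower bounds for certain $k$-CSPs.
\newblock In {\em FOCS 2008}, pages 593--602, 2008.

\end{thebibliography}

\end{document}
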